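\documentclass[12pt]{article}
\title{Full rank, interior, and the canonical topology\\ on dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem-star}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the main results of Johnson's
  \emph{Dp-finite fields II}. In an unstable dp-finite field,
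  heaviness is the same as full dp-rank, full dp-rank is definable in
  families, the additive and multiplicative infinitesimals
  correspond, and the canonical topology is a field topology. The
  proof uses only NIP and the basic rules for dp-rank, and none of the
  machinery of \emph{Dp-finite fields I}. It also shows that the
  definable sets of full rank are those with non-empty interior.
  Finally, we recover the henselianity theorem for fields of
  valuation type.
\end{abstract}

\section{Introduction}
A field, possibly with extra structure, is \emph{dp-finite} if its
dp-rank is finite. Johnson classified these fields in a series of
papers ending with \cite{J6}; see \cite{Ans} for a survey. Following
\cite{HHJ}, the classification goes through two statements.
\begin{itemize}
\item The \emph{Shelah conjecture}: an infinite dp-finite field is
  algebraically closed, is real closed, or has a non-trivial henselian
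  valuation.
\item The \emph{henselianity conjecture}: a definable valuation on a
  dp-finite field is henselian.
\end{itemize}
The proofs of both rest on a field topology constructed in
\cite{J1,J2}. Here we reprove the main theorems of \cite{J2} from
scratch.

\subsection{The canonical topology}
Let $K$ be an unstable dp-finite field. In \cite{J1}, Johnson
introduced a class of \emph{heavy} definable subsets of $K$; we recall
the definition in \S\ref{sec:heavy}. His \emph{canonical topology} has
as basic neighborhoods of $0$ the sets
$\{e : X \cap (X+e) \text{ is heavy}\}$, for heavy $X$.

\begin{theorem-star}[Corollaries \ref{cor:definable} and \ref{cor:heavy}]
  A definable set $X \subseteq K$ is heavy exactly when it has full
  rank, that is, $\dpr(X) = \dpr(K)$. Full rank is a definable
  condition in definable families.
\end{theorem-star}

Let $\Kk \succeq K$ be a monster model. The additive and
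multiplicative \emph{$K$-infinitesimals} are
\begin{align*}
  I_K &= \{e \in \Kk : X \cap (X+e) \text{ is heavy for all heavy
    $K$-definable } X\},\\
  U_K &= \{u \in \Kk^\times : X \cap uX \text{ is heavy for all heavy
    $K$-definable } X\}.
\end{align*}

\begin{theorem-star}[Theorem \ref{thm:field} and Corollary \ref{cor:inf}]
  The canonical topology is a non-discrete Hausdorff field topology.
  The sets $X - X$, for $X$ definable of full rank, are a neighborhood
  basis of $0$. Moreover,
  \[ 1 + I_K = U_K = \bigcap \{X X^{-1} : X \subseteq \Kk^\times
  \text{ is $K$-definable of full rank}\}. \]
  A definable subset of $K$ has full rank if and only if it has
  non-empty interior.
\end{theorem-star}

The last sentence goes beyond \cite{J2}, where only an approximate
version is obtained (\S5.1 there).

\subsection{Valuation type and henselianity}
An unstable dp-finite field has \emph{valuation type} if its canonical
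topology is a V-topology in the sense of \cite{PZ}. The remaining
main theorem of \cite{J2} is the following.

\begin{theorem-star}[Theorem \ref{thm:hensel}]
  Let $\Kk$ be a sufficiently saturated dp-finite field. Assume that
  each definable valuation on $\Kk$ has a residue field which is
  stable or of valuation type. Then all $\vee$-definable valuation
  rings on $\Kk$, and in particular all definable ones, are henselian.
  Also, $\Kk$ is finite, is algebraically closed, or has a non-trivial
  henselian valuation.
\end{theorem-star}

On the way we obtain the multi-valuation criterion of \cite{J2} for
valuation type (Theorem~\ref{thm:criterion}). Not every unstable
dp-finite field has valuation type \cite{J4}. The unconditional proof
of the two conjectures in \cite{J5,J6} takes the results of \cite{J2}
as input, and we do not reprove that part of the classification.

\subsection{Relation to earlier work}
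The proof in \cite{J2} builds on much of \cite{J1}: the theory of
broad and narrow sets, the definability and coherence of heaviness,
the construction of infinitesimals using heirs, and a
lattice-theoretic proof that multiplication is continuous. It adds a
result combining two notions of independence. Full rank is
identified with heaviness only after the topology has been built.

We go in the opposite order, using two observations. First, NIP
provides finitely many boxes which are enough to test every member of
a definable family (Proposition~\ref{prop:ramsey}). Second, a set
containing an affine copy of each finite set has full rank
(Lemma~\ref{lem:copies}). Together they show that a maximal
finite-to-one sum of infinite sets has full rank, and that every set
of full rank contains such a sum. Definability of full rank is then
immediate, and the topology takes about a page.

Several ingredients have precedents. The topology given by sets of
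full rank was proposed by Sinclair \cite{Sin}. Maximal finite-to-one
sums are a special case of the coordinate configurations of
\cite{J1}. Lemma~\ref{lem:split} is a finite form of the NIP argument
used there and in \cite{Jmin} to add infinitesimals.
Proposition~\ref{prop:ramsey} is a relative of Theorem~3.10 in
\cite{J1}, which in turn extends work of Simon \cite{Sim}. Passing
from interior to a field topology is the method of the dp-minimal case
\cite{Jmin}; see \cite{Jt} for a similar link between interior and
dimension in t-minimal theories. In
\S\ref{sec:val}--\ref{sec:hensel}, the use of the squaring map and the
reduction to a residue field are Johnson's \cite{Jmin,J2}. The saving
in those sections is that we do not need pedestals or the theory of
bounded groups.

\subsection{Notation and conventions}
Throughout, $\Kk$ is a monster model of a theory of infinite dp-finite
fields, and $n = \dpr(\Kk)$. ``Definable'' allows parameters. A set
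$X \subseteq \Kk$ is \emph{big} if it is definable and $\dpr(X) = n$.
A set definable in a model $K \preceq \Kk$ is big if its extension to
$\Kk$ is big. An \emph{affine image} of $X$ is a set $aX+b$ with
$a \ne 0$.

We use the following standard facts; see \cite{KOU} and Chapter~4 of
\cite{SimBook}.
\begin{fact}\label{fact:rank}
  The structure $\Kk$ is NIP. Let $X, Y$ be non-empty definable sets.
  \begin{enumerate}
  \item $\dpr(X) = 0$ if and only if $X$ is finite.
  \item $\dpr(X \cup Y) = \max(\dpr(X),\dpr(Y))$ and
    $\dpr(X \times Y) = \dpr(X) + \dpr(Y)$.
  \item If $X \to Y$ is a definable surjection whose fibers have rank
    at most $s$, then \[\dpr(Y) \le \dpr(X) \le \dpr(Y) + s.\]
  \end{enumerate}
\end{fact}

\section{A Ramsey property for boxes}
\subsection{Four easy lemmas}

\begin{lemma}\label{lem:overlap}
  If $X$ and $Y$ are big, then there are $c, c' \in \Kk^\times$ such
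  that $X \cap (Y + c)$ and $X \cap c'Y$ are big.
\end{lemma}
\begin{proof}
  The set $\{(x,y) \in X \times Y : x \ne y\}$ has rank $2n$. By
  Fact~\ref{fact:rank}(3), some fiber of $(x,y) \mapsto x-y$ on this
  set has rank $n$. The fiber over $c$ is in definable bijection with
  $X \cap (Y+c)$. For $c'$, remove $0$ from $X$ and $Y$ and use the
  map $(x,y) \mapsto x/y$.
\end{proof}

\begin{lemma}\label{lem:copies}
  If a definable set $X \subseteq \Kk$ contains an affine image of
  every finite subset of $\Kk$, then $X$ is big.
\end{lemma}
\begin{proof}
  Let $A \subseteq \Kk$ be a small set of witnesses for an ict-pattern
  of depth $n$. By saturation, $aA + b \subseteq X$ for some $a \ne 0$
  and $b$. Then $a^{-1}(X-b)$ contains $A$, so it has rank $n$.
\end{proof}

In the next lemma, ``large'' may be read either as ``infinite'' or as
``big.'' A set $D$ \emph{splits} $Y$ if both $Y \cap D$ and
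$Y \setminus D$ are large.

\begin{lemma}\label{lem:split}
  For each definable family $\{D_b\}$ of subsets of $\Kk$ there is a
  number $k$ as follows. Every large definable $X \subseteq \Kk$ has
  large definable subsets $Y_1, \ldots, Y_k$ such that no $D_b$ splits
  all of the $Y_i$.
\end{lemma}
\begin{proof}
  Choose $b_1, \ldots, b_d$, with $d \ge 0$ maximal, so that
  $D_{b_1}, \ldots, D_{b_d}$ cut $X$ into $2^d$ large pieces. By NIP,
  $d$ has a bound depending only on the family. Let the $Y_i$ be these
  pieces, repeated as necessary. A set $D_b$ splitting all of them
  would contradict the maximality of $d$.
\end{proof}

The first part of the following lemma is due to Dolich and Goodrick
\cite{DG}.

\begin{lemma}\label{lem:internal}~
  \begin{enumerate}
  \item In a definable family of subsets of $\Kk$, the finite members
    have bounded size.
  \item If $\Kk$ does not have finite Morley rank, then every infinite
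    definable $Q \subseteq \Kk$ can be partitioned into two infinite
    definable sets.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For definable $Y \subseteq \Kk$, put
  \[ Y^* = \left\{ \frac{y_1-y_2}{y_3-y_4} : y_i \in Y,\ y_3 \ne y_4
  \right\}. \]
  If $t \notin Y^*$, then $(y,y') \mapsto y+ty'$ is injective on
  $Y \times Y$, so $\dpr(Y+tY) = 2\dpr(Y)$. Starting from an infinite
  set $Q$, this doubling can happen at most $n$ times. So with
  $N = 2^n$, a definable set $Q$ is infinite if and only if
  \[ (t_1Q + \cdots + t_NQ)^* = \Kk \quad \text{for some }
  t_1, \ldots, t_N \in \Kk. \]
  This condition is first-order, and (1) follows by compactness. It
  also shows that $\Kk$ is a definable image of a subset of $Q^{4N}$.
  If an infinite $Q$ has no partition as in (2), then $Q$ is strongly
  minimal, so $Q^{4N}$ and $\Kk$ have finite Morley rank.
\end{proof}

\subsection{Boxes}
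From here to the end of \S\ref{sec:val}, we assume that $\Kk$ does not
have finite Morley rank. This holds whenever $\Kk$ is unstable.

A \emph{box} is a product $Q_1 \times \cdots \times Q_m$ of infinite
definable subsets of $\Kk$. A \emph{family of colorings} of a
definable set $B$ is a definable family of maps $\chi_b$ from $B$ to a
fixed finite set.

\begin{proposition}\label{prop:ramsey}
  Let $\{\chi_b\}$ be a family of colorings of a box $B$. There are
  finitely many boxes contained in $B$ such that each $\chi_b$ is
  constant on at least one of them.
\end{proposition}
\begin{proof}
  Suppose first that $B \subseteq \Kk$ and there are two colors. By
  Lemma~\ref{lem:split}, there are infinite definable
  $Y_1, \ldots, Y_k \subseteq B$ such that each $\chi_b$ is constant
  on some $Y_i$ apart from finitely many points. By
  Lemma~\ref{lem:internal}(1), the number of exceptional points is at
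  most some $N$ independent of $b$. Use Lemma~\ref{lem:internal}(2) to
  cut each $Y_i$ into $N+1$ infinite definable pieces. One of the
  pieces of $Y_i$ avoids the exceptional points, so these $k(N+1)$
  pieces work.

  For $B \subseteq \Kk$ and colors $1, \ldots, l$, use induction on
  $l$. Apply the two-color case to the question of whether
  $\chi_b(x) = l$. Then, inside each resulting set, apply the
  inductive hypothesis to $\min(\chi_b, l-1)$.

  Finally, use induction on the number of factors. Write
  $B = B' \times Q$. Choose boxes $B'_1, \ldots, B'_k \subseteq B'$
  which work for the colorings $\chi_b(-,q)$, indexed by all pairs
  $(b,q)$. Given $b$, color $q \in Q$ by the least pair $(i,j)$ such
  that $\chi_b(-,q)$ has constant value $j$ on $B'_i$. Choose
  $Q_1, \ldots, Q_r \subseteq Q$ which work for this new family. Then
  each $\chi_b$ is constant on some $B'_i \times Q_s$.
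\end{proof}

\section{Sets of full rank}
\subsection{Blocks}
Write $\sigma(x_1,\ldots,x_m) = x_1 + \cdots + x_m$. Call a box
$B \subseteq \Kk^m$ \emph{free} if $\sigma$ has finite fibers on $B$.
In that case $m \le \dpr(B) \le n$. Since $\Kk$ itself is a free box,
there is a greatest $m$ for which $\Kk^m$ contains a free box. Fix
this $m$.

\begin{definition}
  A \emph{block} is a set $\sigma(B)$, where $B \subseteq \Kk^m$ is a
  free box.
\end{definition}

Affine images of blocks are blocks, and boxes contained in free boxes
are free. Pulling colorings back along $\sigma$, we get the following
from Proposition~\ref{prop:ramsey}.

\begin{corollary}\label{cor:blocks}
  Given a family of colorings of a block $C$, there are finitely many
  blocks contained in $C$ such that each coloring is constant on at
  least one of them.
\end{corollary}

\begin{lemma}\label{lem:maximal}
  Let $C$ be a block. Every infinite definable $Q \subseteq \Kk$ has
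  an infinite definable subset $Q'$ with $Q' - Q' \subseteq C - C$.
\end{lemma}
\begin{proof}
  Write $C = \sigma(B)$ with $B \subseteq \Kk^m$ free. By choice of
  $m$, the box $B \times Q$ is not free. So some $s$ equals
  $\sigma(x) + q$ for infinitely many $(x,q) \in B \times Q$. As $B$
  is free, each $q$ occurs in only finitely many of these pairs. Thus
  $Q' = Q \cap (s - C)$ is infinite.
\end{proof}

\begin{proposition}\label{prop:block-big}
  Every block $C$ is big.
\end{proposition}
\begin{proof}
  For $e \in \Kk$, color $x \in C$ according to whether
  $x + e \in C$. Let $C_1, \ldots, C_k \subseteq C$ be given by
  Corollary~\ref{cor:blocks}, choose $c_i \in C_i$, and put
  \[ W = \bigcap_{i=1}^k (C_i - C_i). \]
  If $e \in W$, then every $C_i$ has a point $x$ with $x + e \in C$.
  Hence $C_i + e \subseteq C$ for some $i$. It follows that
  $W \subseteq \bigcup_i (C - c_i)$, and it suffices to show that $W$
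  is big.

  Let $F \subseteq \Kk$ be finite. Apply Lemma~\ref{lem:maximal} in
  turn to the blocks $f^{-1}C_i$, for $i \le k$ and non-zero
  $f \in F$. We get an infinite $Q$ with $f \cdot (Q-Q) \subseteq W$
  for all $f \in F$. So $tF \subseteq W$ for any non-zero
  $t \in Q - Q$, and Lemma~\ref{lem:copies} applies.
\end{proof}

Conversely, big sets contain blocks, in a uniform way.

\begin{proposition}\label{prop:big-block}
  Let $\{X_s\}$ be a definable family of subsets of $\Kk$. There are
  blocks $C_1, \ldots, C_r$ such that each big $X_s$ contains an
  affine image of some $C_j$.
\end{proposition}
\begin{proof}
  Let $k$ be given by Lemma~\ref{lem:split} for the family
  $\{X_s - e\}_{s,e}$, with ``large'' meaning ``big.''

  \begin{claim}
    If $X_s$ is big and $F \subseteq \Kk$ is finite, then there are
    $t \ne 0$ and $y_1, \ldots, y_k$ such that each $f \in F$
    satisfies $tf + y_i \in X_s$ for some $i$.
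  \end{claim}
  \begin{proof}[Proof of the claim]
    Take big $Y_1, \ldots, Y_k \subseteq X_s$ as in
    Lemma~\ref{lem:split}. By repeated use of Lemma~\ref{lem:overlap},
    some big $Z$ is contained in a translate of $f^{-1}Y_i$ for every
    $i$ and every non-zero $f \in F$. By the same lemma,
    $Z \cap (Z - t)$ is big for some $t \ne 0$. Then
    $Y_i \cap (Y_i - tf)$ is big for all $i$ and all $f \in F$.

    So $X_s - tf$ has big intersection with every $Y_i$. It does not
    split them all, so there is an index $i(f)$ such that
    \[ E_f = Y_{i(f)} \setminus (X_s - tf) \]
    is not big. Choose $y_i \in Y_i \setminus \bigcup_{f \in F} E_f$
    for each $i$. Then $tf + y_{i(f)} \in X_s$.
  \end{proof}

  Given $(s,t,y_1,\ldots,y_k)$, color $x \in \Kk$ by the least $i$
  with $tx + y_i \in X_s$, or by $0$ if there is no such $i$. Apply
  Corollary~\ref{cor:blocks} to this family, inside any block, to get
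  $C_1, \ldots, C_r$. Let $F$ be a finite set meeting every $C_j$. If
  $X_s$ is big, the claim gives a coloring, with $t \ne 0$, in which
  no point of $F$ has color $0$. This coloring is constant on some
  $C_j$, with a value $i \ne 0$. Thus $tC_j + y_i \subseteq X_s$.
\end{proof}

\begin{corollary}\label{cor:definable}
  If $\{X_s\}$ is an $A$-definable family of subsets of $\Kk$, then
  $\{s : X_s \text{ is big}\}$ is $A$-definable.
\end{corollary}
\begin{proof}
  By the two propositions, $X_s$ is big if and only if it contains an
  affine image of one of $C_1, \ldots, C_r$. So the set is definable.
  It is also $A$-invariant.
\end{proof}

In particular, Lemma~\ref{lem:overlap} holds inside every model
$K \preceq \Kk$. The next corollary is the only other thing needed for
the topology.

\begin{corollary}\label{cor:test}
  Work in a model $K \preceq \Kk$. Let $X$ be big, and let $\{D_b\}$
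  be a definable family of subsets of $K$. There are big
  $Y_1, \ldots, Y_k \subseteq X$ such that any $D_b$ which meets every
  $Y_i$ contains some $Y_i$.
\end{corollary}
\begin{proof}
  In $\Kk$, the set $X$ contains a block by
  Proposition~\ref{prop:big-block}. Apply Corollary~\ref{cor:blocks}
  to the characteristic functions of the $D_b$. The resulting blocks
  $Y_i$ are big by Proposition~\ref{prop:block-big}. By
  Corollary~\ref{cor:definable}, the conclusion is a $K$-definable
  condition on the parameters of the $Y_i$, so these can be chosen in
  $K$.
\end{proof}

\subsection{Heavy sets}\label{sec:heavy}
We recall the definitions from \S4 of \cite{J1}. An infinite definable
set is \emph{quasi-minimal} if its infinite definable subsets all have
the same rank. A \emph{coordinate configuration} consists of
quasi-minimal sets $Q_1, \ldots, Q_l \subseteq \Kk$ and a definable
$P \subseteq Q_1 \times \cdots \times Q_l$, such that $P$ contains a
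product of $l$ infinite sets (not necessarily definable) and $\sigma$
has finite fibers on $P$. Its \emph{target} is $\sigma(P)$, and its
rank is the dp-rank of the target (\cite{J1}, Remark~4.2). The
\emph{critical rank} $\rho$ is the greatest rank of a configuration,
and the targets of rank $\rho$ are the \emph{critical sets}. A
definable set $X$ is \emph{heavy} if some translate of $X$ meets some
critical set in a set of rank $\rho$.

\begin{corollary}\label{cor:heavy}
  We have $\rho = n$, and a definable set is heavy if and only if it
  is big.
\end{corollary}
\begin{proof}
  Take a free box in $\Kk^m$, and replace each factor by an infinite
  definable subset of least rank. The resulting box is a coordinate
  configuration whose target is a block. So $\rho = n$ by
  Proposition~\ref{prop:block-big}, and heavy sets are big.
  Conversely, critical sets are big, so big sets are heavy by
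  Lemma~\ref{lem:overlap}.
\end{proof}

\section{The canonical topology}
In this section we work in a model $K \preceq \Kk$, possibly $\Kk$
itself.

\subsection{Two group topologies}
Let $G$ be either $(K,+)$ or $K^\times$, written multiplicatively.

\begin{lemma}\label{lem:group}
  Let $X, X' \subseteq G$ be big. For each of the following
  conditions, there is a big $Z \subseteq G$ satisfying it.
  \begin{enumerate}
  \item $ZZ^{-1} \subseteq XX^{-1} \cap X'X'^{-1}$.
  \item $X \cap eX$ is big for every $e \in ZZ^{-1}$.
  \item $cZZ^{-1} \subseteq X$ for some $c \in G$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), take a big set of the form $X \cap cX'$, using
  Lemma~\ref{lem:overlap}.

  Now apply Corollary~\ref{cor:test} to $X$ and the family
  $\{e^{-1}X\}_{e \in G}$, obtaining $Y_1, \ldots, Y_k$. By (1), there
  is a big $W$ with $WW^{-1} \subseteq \bigcap_i Y_iY_i^{-1}$. If
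  $e \in WW^{-1}$, then $e^{-1}X$ meets every $Y_i$, so
  $eY_i \subseteq X$ for some $i$. Then $X \cap eX$ contains $eY_i$.
  This gives (2), with $Z = W$.

  It also shows that the definable sets
  $E_i = \{e \in G: eY_i \subseteq X\}$ cover the big set $WW^{-1}$.
  So some $E_i$ is big. Choose $c$ such that $Z = E_i \cap cY_i^{-1}$
  is big. Then $Z \cdot cZ^{-1} \subseteq E_iY_i \subseteq X$, which
  gives (3).
\end{proof}

\begin{proposition}\label{prop:group}
  The sets $XX^{-1}$, for big $X \subseteq G$, form a neighborhood
  basis of the identity for a non-discrete group topology on $G$. The
  sets $\{e : X \cap eX \text{ is big}\}$ form another basis. A
  definable subset of $G$ is big if and only if it has non-empty
  interior.
\end{proposition}
\begin{proof}
  The sets $XX^{-1}$ are symmetric and contain the identity. They are
  directed by Lemma~\ref{lem:group}(1). If $V = ZZ^{-1}$ is as in (3),
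  then $VV^{-1} = (cV)(cV)^{-1} \subseteq XX^{-1}$. As $G$ is abelian,
  we have a group topology. The second basis comes from (2), since
  $e \in XX^{-1}$ whenever $X \cap eX$ is big. Each $XX^{-1}$ is big,
  so the topology is non-discrete and definable sets with interior are
  big. The converse is (3).
\end{proof}

By Corollary~\ref{cor:heavy}, the topology on $(K,+)$ is the canonical
topology of \cite{J1}. It is invariant under affine maps, since
bigness is.

\subsection{Comparing the two topologies}

\begin{theorem}\label{thm:field}
  The canonical topology is a Hausdorff field topology on $K$. Its
  restriction to $K^\times$ is the multiplicative topology of
  Proposition~\ref{prop:group}.
\end{theorem}
\begin{proof}
  The big set $K \setminus \{0\}$ contains some $c + (Z-Z)$ with $Z$
  big. Then $c \ne 0$ and $-c \notin Z - Z$. Rescaling $Z$ excludes
  any given non-zero element, so the topology is Hausdorff.

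  Next we show that $1$ has the same neighborhoods in both topologies.
  Let $X \subseteq K \setminus \{0,-1\}$ be big; such sets suffice for
  both bases. By Lemma~\ref{lem:group}(3), we have
  $c + (Z - Z) \subseteq X$ for some $c$ and some big $Z$. Then
  $c \in X$, and
  \[ XX^{-1} \supseteq c^{-1}X \supseteq 1 + (c^{-1}Z - c^{-1}Z). \]
  So multiplicative neighborhoods of $1$ are additive neighborhoods
  of $1$.

  For the converse, apply Corollary~\ref{cor:test} to $X$ and the
  family $\{u^{-1}X\}_{u \ne 0}$, obtaining $Y_1, \ldots, Y_k$. Let
  $u$ lie in the multiplicative neighborhood
  \[ \bigcap_{i=1}^k \left( Y_iY_i^{-1} \cap (Y_i+1)(Y_i+1)^{-1}
  \right). \]
  As $u^{-1}X$ meets every $Y_i$, we have $uY_i \subseteq X$ for some
  $i$. For this $i$, write $u(y+1) = y'+1$ with $y, y' \in Y_i$. Then
  \[ u - 1 = y' - uy \in X - X. \]
  So $1 + (X-X)$ contains a multiplicative neighborhood of $1$.

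  Both topologies are invariant under scaling, so they agree on the
  open set $K^\times$. Hence inversion is continuous, and
  multiplication is continuous at each point of
  $K^\times \times K^\times$. For continuity at an arbitrary point
  $(a,b)$, choose $c \ne -a,-b$ and use the identity
  $xy = (x+c)(y+c) - c(x+y) - c^2$.
\end{proof}

\begin{corollary}\label{cor:inf}
  Let $K \preceq \Kk$ be small. With $X$ ranging over the big
  $K$-definable subsets of $\Kk^\times$,
  \[ I_K = \bigcap_X (X - X), \qquad U_K = \bigcap_X XX^{-1}, \qquad
  1 + I_K = U_K. \]
  Moreover, $I_K$ is a non-zero $K$-linear subspace of $\Kk$, is
  closed under multiplication, and does not contain $1$.
\end{corollary}
\begin{proof}
  All the basic neighborhoods above are $K$-definable, by
  Corollary~\ref{cor:definable}, so inclusions between them pass from
  $K$ to $\Kk$. The first two equations now follow from
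  Proposition~\ref{prop:group}, and the third from
  Theorem~\ref{thm:field}. The last sentence holds because the
  topology is a non-discrete Hausdorff ring topology and $\Kk$ is
  saturated.
\end{proof}

We also recover the result of Halevi and Palac\'in \cite{HP} on the
stable case. See \cite{KMW} for a similar use of affine maps.

\begin{corollary}\label{cor:stable}
  $\Kk$ is unstable. In other words, a stable dp-finite field has
  finite Morley rank.
\end{corollary}
\begin{proof}
  Let $V$ be a definable neighborhood of $0$ which is disjoint from
  some neighborhood of $1$. Any big $Y$ has two distinct interior
  points. If $g$ is the affine map sending them to $0$ and $1$, then
  $g^{-1}(V)$ splits $Y$ into two big sets. Iterating, we get a binary
  tree of infinite height for the formula $ax + b \in V$.
\end{proof}

\section{Fields of valuation type}\label{sec:val}
In this section, $\tau$ is the canonical topology on $\Kk$, and
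``neighborhood'' means $\tau$-neighborhood of $0$ unless stated
otherwise. Recall that $\tau$ is a \emph{V-topology} if for each
neighborhood $V$ there is a neighborhood $V'$ such that $xy \in V'$
implies $x \in V$ or $y \in V$. Topologies induced by non-trivial
valuations have this property. A \emph{multi-valuation ring} on a
field is an intersection of finitely many valuation rings on that
field. Two valuation rings are \emph{independent} if together they
generate the field.

\begin{fact}[see \cite{EP}, Chapters 2--4]\label{fact:val}~
  \begin{enumerate}
  \item Two non-trivial valuation rings on a field $F$ are independent
    if and only if they induce different topologies. If
    $\tau_1, \ldots, \tau_r$ are distinct topologies induced by
    non-trivial valuations, then the diagonal is dense in
    $\prod_i (F,\tau_i)$.
  \item Let $\Oo$ be a valuation ring on $F$, and let $R$ be its
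    integral closure in a finite extension $L$. The extensions of
    $\Oo$ to $L$ are the localizations of $R$ at its maximal ideals.
    They are finite in number and pairwise incomparable, their
    intersection is $R$, and their residue fields are finite over that
    of $\Oo$. The ring $\Oo$ is henselian if and only if it extends
    uniquely to every such $L$.
  \end{enumerate}
\end{fact}

\subsection{A criterion}

\begin{lemma}\label{lem:bounded}
  Let $K \preceq \Kk$ be small. Every neighborhood contains $aI_K$ for
  some $a \ne 0$.
\end{lemma}
\begin{proof}
  A neighborhood contains $X - X$, where $X$ is a big member of some
  $\emptyset$-definable family. By Propositions~\ref{prop:block-big}
  and \ref{prop:big-block}, there are big sets $C_1, \ldots, C_r$ such
  that each big member of the family contains an affine image of some
  $C_j$. By Corollary~\ref{cor:definable}, we can take these big sets
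  to be $K$-definable. Then
  $X - X \supseteq a(C_j - C_j) \supseteq aI_K$ for some $j$ and some
  $a \ne 0$.
\end{proof}

\begin{lemma}\label{lem:idem}
  For each neighborhood $V$ there is a neighborhood $V'$ such that
  \[ e^2 - e \in V' \implies e \in V \cup (1+V). \]
\end{lemma}
\begin{proof}
  We may assume $V = X - X$ with $X$ big. In characteristic $2$, the
  map $\wp(x) = x^2 - x$ is additive with kernel $\{0,1\}$. So
  $\wp(X)$ is big, and $V' = \wp(V) = \wp(X) - \wp(X)$ works.

  Otherwise, use Theorem~\ref{thm:field} to find a big
  $Y \subseteq \Kk^\times$ with $YY^{-1} \subseteq 1 + 2V$. The set
  $S = \{y^2 : y \in Y\}$ is big, so $SS^{-1} \supseteq 1 + 4V'$ for
  some neighborhood $V'$. If $e^2 - e \in V'$, then
  $(2e-1)^2 = (1+2v)^2$ for some $v \in V$. Hence $e = 1+v$ or
  $e = -v$.
\end{proof}

\begin{theorem}\label{thm:criterion}
  The following are equivalent.
  \begin{enumerate}
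  \item $\Kk$ has valuation type.
  \item For all small $K \preceq \Kk$, there is a valuation ring
    $\Oo_K$ on $\Kk$ with maximal ideal $I_K$.
  \item There are a small $K \preceq \Kk$, a multi-valuation ring $R$
    on $\Kk$, and $a \ne 0$, such that $aR \subseteq I_K$.
  \end{enumerate}
  In this case $\Oo_K$ is non-trivial, is $\vee$-definable, and
  contains $K$.
\end{theorem}
\begin{proof}
  (1)$\implies$(2). In the definition of V-topology, if $V$ is
  $K$-definable then $V'$ can be taken $K$-definable, by
  Corollary~\ref{cor:definable}. So $xy \in I_K$ implies $x \in I_K$
  or $y \in I_K$. Let $\Oo_K = \{x : xI_K \subseteq I_K\}$. By
  Corollary~\ref{cor:inf}, this is a ring which contains $K$ and has
  $I_K$ as a non-zero proper ideal. If $x \notin I_K$ and
  $e \in I_K$, then $x \cdot (x^{-1}e) \in I_K$ forces
  $x^{-1}e \in I_K$. Thus $x \notin I_K$ implies $x^{-1} \in \Oo_K$.
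  It follows that $\Oo_K$ is a non-trivial valuation ring with maximal
  ideal $I_K$. It is $\vee$-definable because $I_K$ is type-definable.

  (2)$\implies$(3). Take $R = \Oo_K$ and any non-zero $a \in I_K$.

  (3)$\implies$(1). By Lemma~\ref{lem:bounded}, every neighborhood
  contains a non-zero multiple of $R$. So
  $\tau \subseteq \tau_1 \vee \cdots \vee \tau_r$ for some topologies
  $\tau_i$ induced by non-trivial valuations. Choose these with $r$
  minimal. We have $r \ge 1$ since $\tau$ is Hausdorff.

  Suppose $r \ge 2$. Put $\tau' = \tau_1$ and
  $\tau'' = \tau_2 \vee \cdots \vee \tau_r$. By
  Fact~\ref{fact:val}(1), some net $(e_\lambda)$ tends to $1$ in
  $\tau'$ and to $0$ in $\tau''$. Then $e_\lambda^2 - e_\lambda$ tends
  to $0$ in both, and hence in $\tau$. By Lemma~\ref{lem:idem}, a
  subnet of $(e_\lambda)$ tends to $0$ or to $1$ in $\tau$. Pass to
  this subnet. We may assume the limit is $0$; otherwise replace
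  $e_\lambda$ by $1 - e_\lambda$ and interchange $\tau'$ and $\tau''$.

  Given a neighborhood $V$, choose a $\tau'$-open $A' \ni 0$ and a
  $\tau''$-open $A'' \ni 0$ with $A' \cap A'' \subseteq V$. For
  $y \in A''$, the net $y(1 - e_\lambda)$ eventually lies in
  $A' \cap A''$, and it tends to $y$ in $\tau$. Hence $A''$ is
  contained in the $\tau$-closure of $V$, and so in $V - V$. This
  shows $\tau \subseteq \tau''$, contradicting the minimality of $r$.

  So $\tau \subseteq \tau_1$, where $\tau_1$ is induced by a valuation
  ring $\Oo$. Choose a neighborhood $V$ with $1 \notin V \cdot V$, and
  $b \ne 0$ with $b\Oo \subseteq V$. Any $x \in V \setminus b^{-1}\Oo$
  would have $x^{-1} \in b\Oo \subseteq V$, which is impossible. Thus
  $bV \subseteq \Oo$, and $\tau = \tau_1$.
\end{proof}

\subsection{Finite extensions}
We regard an extension $\Ll/\Kk$ of finite degree $d$ as a structure
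by identifying $\Ll$ with $\Kk^d$ through a basis. The definable sets
do not depend on the basis. This structure is saturated and has
dp-rank $dn$.

\begin{corollary}\label{cor:extension}
  If $\Kk$ has valuation type, then so does each finite extension
  $\Ll$.
\end{corollary}
\begin{proof}
  The field $\Kk$ is perfect. Indeed, if $\Kk$ had characteristic $p$
  and $t$ were not a $p$th power, then $(x,y) \mapsto x^p + ty^p$
  would embed $\Kk \times \Kk$ in $\Kk$. So $\Ll = \Kk(\alpha)$, where
  $\alpha$ has a separable minimal polynomial $f$ of degree $d$. Use
  the basis $1, \alpha, \ldots, \alpha^{d-1}$, and take a small
  $K \preceq \Kk$ containing the coefficients of $f$. Then
  $L = K(\alpha)$ is an elementary substructure of $\Ll$.

  We claim that $I_K \subseteq I_L$. Let $X \subseteq \Ll$ be
  $L$-definable of rank $dn$. Apply Fact~\ref{fact:rank}(3) to the
  projection $\Ll \to \Ll/\Kk \cong \Kk^{d-1}$. It shows that
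  $X' = (X - c) \cap \Kk$ has rank $n$ for some $c \in \Ll$. By
  Corollary~\ref{cor:definable}, we can take $c \in L$. Then
  $I_K \subseteq X' - X' \subseteq X - X$, proving the claim.

  As $I_L$ is an $L$-linear space, it contains $a\,\Oo_K[\alpha]$ for
  any non-zero $a \in I_K$. Let $R$ be the integral closure of $\Oo_K$
  in $\Ll$. It is a multi-valuation ring by Fact~\ref{fact:val}(2).
  We have the classical inclusion
  $f'(\alpha)R \subseteq \Oo_K[\alpha]$.\footnote{If $x \in R$ and
    $(\alpha_i,x_i)$ are the conjugates of $(\alpha,x)$, then
    $\sum_i x_i f(T)/(T-\alpha_i)$ has coefficients in $\Kk$ which are
    integral over $\Oo_K$. So it lies in $\Oo_K[T]$, and its value at
    $\alpha$ is $f'(\alpha)x$.}
  Therefore $af'(\alpha)R \subseteq I_L$, and
  Theorem~\ref{thm:criterion} applies to $\Ll$.
\end{proof}

\section{Henselianity}\label{sec:hensel}
Now $\Kk$ is any sufficiently saturated dp-finite field. Note that a
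valuation ring is $\vee$-definable if and only if its maximal ideal is
type-definable.

\begin{lemma}\label{lem:dependent}
  If $\Kk$ is stable or of valuation type, then no two non-trivial
  $\vee$-definable valuation rings on $\Kk$ are independent.
\end{lemma}
\begin{proof}
  Let $\Oo$ be such a ring, with maximal ideal $\mm$. Choose a
  non-zero $a \in \mm$ and, by compactness, a definable $D$ with
  $\mm \subseteq D \subseteq \Oo$. For $i \ne j$ we have
  $a^i/a^j \in D \iff i > j$. So $\Kk$ is unstable, and has valuation
  type.

  The sets $a^{-1}D$ and $(D \setminus \{0\})^{-1}$ cover $\Kk$, so
  $D$ is big. If $a$ and $D$ are defined over a small model $K$, then
  $I_K \subseteq aD - aD \subseteq \mm$, and therefore
  $\Oo \subseteq \Oo_K$. Given two such rings, one $K$ serves for
  both, so both lie in the proper subring $\Oo_K$.
\end{proof}

As in \S9.2 of \cite{J2}, the hypothesis on residue fields below
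refers to the structure induced from $\Kk$ over any small set of
parameters defining the valuation. The trivial valuation is included.

\begin{theorem}\label{thm:hensel}
  Assume that the residue field of each definable valuation ring on
  $\Kk$ is stable or of valuation type.
  \begin{enumerate}
  \item Every $\vee$-definable valuation ring on $\Kk$ is henselian.
  \item Either $\Kk$ is finite or algebraically closed, or $\Kk$ has a
    non-trivial $\vee$-definable henselian valuation ring.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Suppose $\Oo$ is $\vee$-definable and not henselian. Then $\Oo$
  has two incomparable extensions $\Oo_1, \Oo_2$ to some finite
  extension $\Ll$. Let $\mm_1, \mm_2$ be their maximal ideals.

  The integral closure $R$ of $\Oo$ in $\Ll$ is $\vee$-definable,
  since it consists of the elements whose characteristic polynomials
  have coefficients in $\Oo$. Choose $w \in R$ which lies in
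  $R \cap \mm_1$ and in no other maximal ideal of $R$. For
  $s \in R \setminus \mm_1$ we have $sR + wR = R$, so $s$ divides an
  element of $1 + wR$. Hence
  \[ \Oo_1 = \left\{ \frac{x}{1+wy} : x, y \in R \right\}. \]
  Thus $\Oo_1$ is $\vee$-definable, and likewise $\Oo_2$.

  Let $\Oo'$ be the valuation ring generated by $\Oo_1$ and $\Oo_2$,
  and let $\ell$ be its residue field. The images of $\Oo_1$ and
  $\Oo_2$ in $\ell$ are independent non-trivial valuation rings. By
  Fact~\ref{fact:val}(1), their maximal ideals have sum $\ell$. Since
  the maximal ideal of $\Oo'$ is contained in $\mm_1$, we get
  \[ \Oo' = \mm_1 + \mm_2 = \Oo_1 + \Oo_2. \]
  So $\Oo'$ is both type-definable and $\vee$-definable, hence
  definable.

  The field $\ell$ is a finite extension of the residue field $k$ of
  the definable valuation ring $\Oo' \cap \Kk$. Give $k$ the structure
  induced over a small set defining all these objects and a $k$-basis
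  of $\ell$. Then $k$ is saturated and dp-finite, and by hypothesis it
  is stable or of valuation type. The same holds for $\ell$, by
  Corollary~\ref{cor:extension}. But $\ell$ has two independent
  non-trivial $\vee$-definable valuation rings, contradicting
  Lemma~\ref{lem:dependent}.

  (2) If $\Kk$ is infinite and stable, it has finite Morley rank by
  Corollary~\ref{cor:stable}. It is then algebraically closed, by
  Macintyre's theorem on $\omega$-stable fields \cite{Mac}. If $\Kk$
  is unstable, the hypothesis for the trivial valuation says that
  $\Kk$ has valuation type. Apply (1) to the ring $\Oo_K$ of
  Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
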